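\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}

\title{Orbital stability of bound states of supercritical nonlinear
Schr\"odinger equations with nonlinear optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a nonlinear optical lattice, without any linear trap, can
support a stable positive soliton of a nonlinear Schr\"odinger equation with
supercritical exponent. For the three-dimensional cubic equation, the answer
depends on the sign of the lattice. If the nonlinearity is nowhere repulsive,
every positive bound state is orbitally unstable, whatever the shape of the
lattice. On the other hand, there are smooth periodic sign-changing lattices
with orbitally stable solitons. In every dimension $N$ we find the sharp
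threshold $p_N$: some lattice has a stable positive bound state if and only if
the exponent $p$ is less than $p_N$. This number is given by a radial
variational problem and lies strictly between the mass-critical and
energy-critical exponents. No semi-classical limit, symmetry or non-degeneracy
is assumed.
\end{abstract}

\section{Introduction}

An attractive Bose-Einstein condensate cannot form a stable fundamental soliton
in free three-dimensional space, because arbitrarily small perturbations make
it collapse. Optical lattices (OLs) are a standard means of opposing collapse.
A linear OL adds a periodic potential. A nonlinear OL uses a Feshbach resonance
to make the scattering length periodic in space, and it may also make the
scattering length change sign (cf.~\cite{KMT}). Both are described by the
nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\frac{\partial\psi}{\partial t}+\Delta\psi-V\psi+m|\psi|^{p-1}\psi=0,
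\qquad x\in\R^N.
\end{equation}
The physical case is $N=p=3$. Throughout this paper $V$ and $m$ are real, and
\begin{equation}\label{hyp}
V,m\in L^\infty(\R^N),\qquad V\ge0,\qquad 1<p<\frac{N+2}{(N-2)_+}.
\end{equation}
A semi-classical parameter $h$ can be removed by rescaling $x$ and $t$, which
affects none of our hypotheses. Under (\ref{hyp}), the equation is locally well
posed in $H^1$ (cf.~\cite[Chapters 3 and 4]{C}). It conserves the mass
$\|\psi\|_2^2$ and the energy
\[
E(\psi)=\int_{\R^N}\Big[\frac12|\nabla\psi|^2+\frac12V|\psi|^2
-\frac{m}{p+1}|\psi|^{p+1}\Big]dx .
\]

A \emph{positive bound state} is a solution $e^{i\lambda t}u(x)$ of (\ref{nls})
such that
\begin{equation}\label{ell}
-\Delta u+(V+\lambda)u=mu^p,\qquad u>0,\quad u\in H^1(\R^N),\quad \lambda>0 .
\end{equation}
It is \emph{orbitally stable} if for each $\epsilon>0$ there is $\delta>0$ such
that every solution with $\|\psi(0)-u\|_{H^1}<\delta$ exists for all $t>0$ and
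stays within $H^1$-distance $\epsilon$ of $\{e^{i\theta}u:\theta\in\R\}$.
Otherwise it is \emph{orbitally unstable}. It is \emph{linearly unstable} if the
linearized equation has a real positive eigenvalue.

For constant coefficients, positive bound states are stable modulo translations
exactly when $p<1+\frac4N$ (cf.~\cite{BC}, \cite{CL}, \cite{W83}). At the
critical exponent $p=1+\frac4N$, an arbitrarily weak inhomogeneity may decide
the outcome. This was studied by Fibich and Wang~\cite{FW}, Fibich, Sivan and
Weinstein~\cite{FSW}, Lin and Wei~\cite{LW}, and Lin, Wei and Yao~\cite{LWY}.
In \cite{LWY} it is proved that, for $V\equiv0$, $m>0$ and $h$ small, a
single-spike state at a non-degenerate maximum of $m$ is stable under a
condition on the derivatives of $m$ up to order four. So a purely attractive
nonlinear OL can stabilize two-dimensional solitons of the cubic equation.
Numerical examples are given in \cite{SM} and \cite{KMVT}.

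These theorems are perturbations of a borderline case, and they do not reach
three-dimensional condensates, for which the cubic exponent is supercritical.
The instability theorems in the supercritical range concern special coefficients
or limiting frequencies (e.g.~\cite{FO}, \cite{LWW}). Stable three-dimensional
solitons without a linear trap have been found for repulsive coefficients that
grow without bound at infinity (cf.~\cite{B1}, \cite{B2}), but such coefficients
are not lattices. This leaves the following question (see the review \cite{KMT}
for its background):
\begin{center}
\emph{Can a nonlinear OL alone support a stable three-dimensional soliton?}
\end{center}
We know of no earlier example and no earlier proof of impossibility. Our first
two theorems answer the question.

\begin{thm}\label{t1}
Let $N=3$, $V\equiv0$, and $p=3$, or more generally $2.9\le p<5$. Let $m$ be any
bounded measurable function with $m\ge0$. Then every positive bound state of
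(\ref{nls}) is linearly and orbitally unstable. Furthermore, $E$ has no local
minimizer on any sphere $\{\psi\in H^1(\R^3;\mathbb C):\|\psi\|_2=c\}$, $c>0$.
\end{thm}

\begin{thm}\label{t2}
Let $N=3$, $V\equiv0$ and $p=3$. There is a sign-changing trigonometric
polynomial $m$, $2\pi$-periodic in each variable, for which (\ref{nls}) has an
orbitally stable positive bound state. There is also such a periodic $m$ taking
only the values $1$ and $-1$.
\end{thm}

\noindent{\bf Remark 1:} Theorem~\ref{t1} covers nonnegative sinusoidal
lattices, arrays of attractive balls or shells in a linear medium, and
disordered media, at all masses and frequencies. Hence the stabilization found
in \cite{LWY} has no three-dimensional counterpart. The last assertion of the
theorem also applies to vortices and multipoles. For these it excludes stability
by energy minimization, but we do not claim dynamical instability. The lattices
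of Theorem~\ref{t2} are built around an attractive core surrounded by a
repulsive shell. We do not decide the case of a single sign-changing harmonic.

\medskip

To treat all dimensions and exponents, we introduce some notation. A
\emph{profile} is a pair $(W,u)$ with the following properties:
\begin{itemize}
\item $W\in L^\infty_{loc}(\R^N)$, and $W\le-\mu$ outside some ball, for some
$\mu>0$;
\item $u>0$ belongs to
$\mathcal H_W:=\{\phi\in H^1(\R^N;\R):\int|W|\phi^2<\infty\}$ and solves
$-\Delta u=Wu$.
\end{itemize}
We call the profile \emph{$p$-admissible} if
\begin{equation}\label{adm}
Q_p(\phi):=\int_{\R^N}\big(|\nabla\phi|^2-pW\phi^2\big)dx\ge0
\quad\hbox{for all }\phi\in\mathcal H_W\hbox{ with }\int_{\R^N}\phi u\,dx=0 .
\end{equation}
For a radial profile, this is a condition on two Sturm-Liouville operators,
those of angular momentum $0$ and $1$. Define
\begin{equation}\label{pN}
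p_N:=\sup\{p>1:\hbox{ there is a radial $p$-admissible profile in }\R^N\}.
\end{equation}

\begin{thm}\label{t3}
Let $N\ge1$ and $1<p<\frac{N+2}{(N-2)_+}$.
\begin{enumerate}
\item[(i)] If $p\ge p_N$, then for all $V$ and $m$ satisfying (\ref{hyp}), every
positive bound state of (\ref{nls}) is linearly and orbitally unstable.
\item[(ii)] If $p<p_N$, then there is $m$ such that (\ref{nls}) with $V\equiv0$
has an orbitally stable positive bound state. One can take $m$ to be radial and
in $C_c^\infty$, or a $2\pi$-periodic trigonometric polynomial, or a
$2\pi$-periodic function with values in $\{1,-1\}$.
\item[(iii)] The threshold satisfies
\[
\Big(1+\frac2N\Big)^2\le p_N<\frac{N+2}{(N-2)_+},\qquad\qquad
\frac{65}{21}\le p_3\le\frac72 .
\]
\end{enumerate}
\end{thm}

\noindent{\bf Remark 2:} (1) In every dimension, nonlinear OLs stabilize a range
of supercritical exponents, but never the whole range in (\ref{hyp}). In
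particular $p_1$ and $p_2$ are finite. By (i) and (ii), no asymmetric lattice
reaches a higher exponent than a radial coefficient does. We have no closed
formula for $p_N$, and the number $2.9$ in Theorem~\ref{t1} is not claimed to be
optimal.

(2) Part (i) allows a linear OL. Here the condition $\lambda>0$ in (\ref{ell}),
which is also assumed in \cite{LWY}, matters. States whose chemical potential
$-\lambda$ lies above $\inf V$ are not covered.

\medskip

The proofs treat stability as an extremal eigenvalue problem in which the
lattice is unknown. We test the linearized operator with $u$ times the
coordinates of a map into a sphere. Summing over the coordinates eliminates $m$.
The map is balanced by the method of Hersch~\cite{H}, here with respect to the
mass density, so that the drift and width instabilities are detected together.
For $m\ge0$, the explicit resolvent kernel of $\R^3$ gives a second inequality,
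and the two are incompatible when $p=3$. The reduction to radial profiles uses a
choice of center in the spirit of Weinberger~\cite{Wb}. Prescribing a solution
and reading off $m$ is a familiar device (cf.~\cite{BPVT}), and algebraic
profiles appear in \cite{B2} for repulsive media.

Section~2 contains the stability criterion and a necessary condition valid for
all lattices. We prove Theorem~\ref{t1} in Section~3 and
Theorems~\ref{t2}--\ref{t3} in Section~4. The stability criterion is proved in
Appendix~A, and an explicit three-dimensional profile is analyzed in Appendix~B.

\section{Preliminaries}

We write $(\cdot,\cdot)$ for the real $L^2$ product and for the duality between
$H^{-1}$ and $H^1$. Let $u$ solve (\ref{ell}). By elliptic regularity, $u$ is
$C^1$ and tends to zero at infinity. Set
\begin{gather*}
P=mu^{p-1},\qquad X_u=\{\phi\in H^1(\R^N;\R):(\phi,u)=0\},\\
L_-=-\Delta+V+\lambda-P,\qquad L_+=-\Delta+V+\lambda-pP .
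\end{gather*}
The linearization of (\ref{nls}) at $\psi=e^{i\lambda t}(u+a+ib)$ is $a_t=L_-b$,
$b_t=-L_+a$. An operator $L$ is \emph{coercive} on a subspace if
$(L\phi,\phi)\ge c\|\phi\|_{H^1}^2$ there, with $c>0$. The function $P$ is
bounded and vanishes at infinity, so $\int P\phi^2$ is a compact form on $H^1$.
Since $u>0$ and $L_-u=0$, we have $L_-\ge0$ and $\ker L_-=\R u$. Hence $L_-$ is
coercive on $X_u$.

\begin{lem}\label{crit}
Let $u$ solve (\ref{ell}).
\begin{enumerate}
\item[(i)] If $L_+$ is coercive on $X_u$, the bound state is orbitally stable.
\item[(ii)] If $(L_+\phi,\phi)<0$ for some $\phi\in X_u$, the bound state is
linearly and orbitally unstable.
\end{enumerate}
\end{lem}

Part (i) is due to Weinstein~\cite{W86} and Grillakis, Shatah and
Strauss~\cite{GSS}. The linear assertion in (ii) goes back to Grillakis~\cite{G}
and Jones~\cite{J}. Since we allow rough coefficients, any Morse index and a
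nontrivial kernel, we include a proof in Appendix~A.

Let $f$ be bounded and Lipschitz. Testing (\ref{ell}) with $uf^2$ gives
\begin{equation}\label{gs1}
(L_+(uf),uf)=\int u^2|\nabla f|^2-(p-1)\int Pu^2f^2 .
\end{equation}
For a profile $(W,u)$, the space $C_c^\infty$ is dense in $\mathcal H_W$, and in
the same way
\begin{equation}\label{gs2}
Q_p(uf)=\int u^2|\nabla f|^2-(p-1)\int Wu^2f^2 .
\end{equation}
In particular $Q_1\ge0$ on $\mathcal H_W$, and $Q_1$ vanishes only on $\R u$.

Next set
\[
q(x)=\frac1{1+|x|^2},\qquad \Phi(x)=\big(2q(x)\,x,\ 1-2q(x)\big).
\]
The map $\Phi:\R^N\to S^N$ is the inverse stereographic projection, and
$|\nabla\Phi|^2=4Nq^2$. The following is Hersch's lemma~\cite{H}.

\begin{lem}\label{bal}
For each real $u\in L^2(\R^N)\setminus\{0\}$ there are $y\in\R^N$ and $s>0$ such
that $\int u^2\,\Phi\big(\frac{x-y}{s}\big)dx=0$.
\end{lem}

\begin{proof}
Assume $\|u\|_2=1$ and denote the integral by $F(y,s)$. It extends continuously
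to $s=0$, with the north pole $\Phi(\infty)$ as its value. On the hemisphere
$|y|^2+s^2=R^2$, $s\ge0$, the difference $F(y,s)-\Phi(-y/s)$ tends to zero
uniformly as $R\to\infty$. Thus $F$ has degree $\pm1$ on a large half-ball, and
it vanishes at an interior point.
\end{proof}

\begin{lem}\label{cN}
Let
\[
c_N=\sup\Big\{\frac{4N\int q^2v^2}{\int|\nabla v|^2}:\
v\in H^1(\R^N;\R)\setminus\{0\},\ \int(1-2q)v^2=0\Big\}.
\]
Then $c_N<\infty$ for $N=1,2$, and $c_N<\frac4{N-2}$ for $N\ge3$. Moreover,
$c_3\le\frac52$.
\end{lem}

\begin{proof}
Take a maximizing sequence with $\|v_n\|_2=1$. It is bounded in $H^1$, so we may
assume $v_n\rightharpoonup v$. Since $q$ vanishes at infinity,
$\int qv^2=\frac12$ and $\int q^2v_n^2\to\int q^2v^2$. Therefore $v\ne0$ and
\[
c_N\le\frac{4N\int q^2v^2}{\int|\nabla v|^2}<\infty,\qquad \int(1-2q)v^2\le0 .
\]
For $N\ge3$, the function $U=q^{(N-2)/2}$ solves $-\Delta U=N(N-2)q^2U$. Hence
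\[
\int|\nabla v|^2-N(N-2)\int q^2v^2=\int U^2|\nabla(v/U)|^2 .
\]
This gives $c_N<\frac4{N-2}$ unless $v$ is a multiple of $U$. In that case
$U\in L^2$, and the substitution $r\mapsto1/r$ in the unit ball gives
\[
\int(1-2q)U^2=\int_{|x|>1}(1-2q)\,U^2\,(1-|x|^{-4})\,dx>0,
\]
which is a contradiction.

Now let $N=3$, $\eta=\sqrt q\in(0,1]$ and $Z=(\eta+\eta^2)x$. Using
$\nabla\eta=-\eta^3x$ and $\eta^2|x|^2=1-\eta^2$, we find
\[
\operatorname{div}Z=2\eta+\eta^2+\eta^3+2\eta^4,\qquad
|Z|^2=1+2\eta-2\eta^3-\eta^4 .
\]
Consequently,
\begin{equation}\label{cert}
\operatorname{div}Z-|Z|^2+\frac65(1-2q)
=\frac{24}5q^2+\frac15(1-\eta)\big[1+\eta(1-3\eta)^2\big]\ge\frac{24}5q^2 .
\end{equation}
Expanding $\int|\nabla v+Zv|^2\ge0$ gives
$\int|\nabla v|^2\ge\int(\operatorname{div}Z-|Z|^2)v^2$. If $\int(1-2q)v^2=0$,
then (\ref{cert}) yields $12\int q^2v^2\le\frac52\int|\nabla v|^2$.
\end{proof}

The main result of this section is a necessary condition for stability in which
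$m$ does not appear.

\begin{lem}\label{nec}
If $u$ solves (\ref{ell}) and $L_+\ge0$ on $X_u$, then
\begin{equation}\label{key}
(p-1)\int\big[|\nabla u|^2+(V+\lambda)u^2\big]\le c_N\int|\nabla u|^2 .
\end{equation}
If there is a $p$-admissible profile, then $p\le1+c_N$.
\end{lem}

\begin{proof}
Choose $y$ and $s$ by Lemma~\ref{bal}, and set $f=\Phi(\frac{\cdot-y}s)$. Then
$uf_j\in X_u$ for $j=1,\dots,N+1$, and $\sum f_j^2=1$. The function
$v(x)=u(y+sx)$ satisfies the constraint in Lemma~\ref{cN}, so
$\int u^2|\nabla f|^2\le c_N\int|\nabla u|^2$. Summing (\ref{gs1}) over $j$, we
obtain $(p-1)\int Pu^2\le c_N\int|\nabla u|^2$. By (\ref{ell}), this is
(\ref{key}). For a profile, use (\ref{gs2}) and $\int Wu^2=\int|\nabla u|^2$
instead.
\end{proof}

\section{Proof of Theorem~\ref{t1}}

By (\ref{key}), the kinetic term of a stable soliton cannot be too small
compared with $\lambda\int u^2$. We now show that, when $m\ge0$, it cannot be
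too large either.

\begin{lem}\label{foc}
Let $N=3$, $V\equiv0$ and $m\ge0$. If $u$ solves (\ref{ell}) and $L_+\ge0$ on
$X_u$, then
\begin{equation}\label{key2}
\int|\nabla u|^2\le\frac{p+3}{2(p+1)}\int\big(|\nabla u|^2+\lambda u^2\big).
\end{equation}
\end{lem}

\begin{proof}
By scaling, we may assume $\lambda=1$. Set $H=1-\Delta$, $\nu=Pu=Hu\ge0$ and
$A_k=(H^{-k}\nu,\nu)$. Then
\[
A_1=\int Pu^2=\int\big(|\nabla u|^2+u^2\big),\qquad A_2=\int u^2,\qquad
A_3=(H^{-1}u,u).
\]
The function $\phi=u-\frac{A_2}{A_3}H^{-1}u$ belongs to $X_u$. It is nonzero
because $H$ has no eigenfunction in $L^2$. A direct computation gives
\[
(H\phi,\phi)=\int Pu\phi=D,\qquad\hbox{where }D:=A_1-\frac{A_2^2}{A_3}.
\]
In particular $D>0$. Since $P\ge0$, the Cauchy-Schwarz inequality gives
$\int P\phi^2\ge D^2/A_1$. Thus $0\le(L_+\phi,\phi)\le D-pD^2/A_1$, that is,
\begin{equation}\label{mom}
A_2^2\ge\Big(1-\frac1p\Big)A_1A_3 .
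\end{equation}

In $\R^3$, with $r=|x-y|$, the kernels of $H^{-1}$, $H^{-2}$ and $H^{-3}$ are
\[
\frac{e^{-r}}{4\pi r},\qquad\frac{e^{-r}}{8\pi},\qquad
\frac{(1+r)e^{-r}}{32\pi},
\]
respectively. Since $\nu\ge0$, the measure
$A_1^{-1}\frac{e^{-r}}{4\pi r}\nu(x)\nu(y)\,dx\,dy$ is a probability measure.
Denote its expectation by $\langle\cdot\rangle$ and put $\tau=A_2/A_1$. Then
\[
\tau=\frac{\langle r\rangle}2,\qquad
\frac{A_3}{A_1}=\frac{\langle r\rangle+\langle r^2\rangle}8
\ge\frac{\tau+2\tau^2}4 .
\]
Substituting this into (\ref{mom}), we get $4p\tau\ge(p-1)(1+2\tau)$, or
$\tau\ge\frac{p-1}{2(p+1)}$. Since $\int|\nabla u|^2=(1-\tau)A_1$, this proves
(\ref{key2}).
\end{proof}

We can now prove Theorem~\ref{t1}. Suppose that $u$ solves (\ref{ell}) and
$L_+\ge0$ on $X_u$. Combining (\ref{key}), (\ref{key2}) and $c_3\le\frac52$, we
obtain
\[
p-1\le\frac52\cdot\frac{p+3}{2(p+1)},\qquad\hbox{i.e.,}\qquad 4p^2-5p-19\le0 .
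\]
This is false for $p\ge2.9$. Hence $L_+$ has a negative direction in $X_u$, and
Lemma~\ref{crit}(ii) proves the first assertion.

Suppose next that $\psi$ is a local minimizer of $E$ at fixed mass. Then
$\mathcal L\psi=0$, where $\mathcal L=-\Delta+\lambda-m|\psi|^{p-1}$ and
$\lambda\in\R$. The function $\psi$ is bounded and vanishes at infinity. Since
$m\ge0$, the second variation of $E+\frac\lambda2\|\cdot\|_2^2$ in a direction
$\phi$ is at most $(\mathcal L\phi,\phi)$. Hence $\mathcal L\ge0$ on the complex
orthogonal complement of $\psi$, and therefore on all of $H^1$. It follows that
$\lambda\ge0$ and that $\psi$ is a ground state of $\mathcal L$. So
$\psi=e^{i\theta}u$ with $u>0$. If $\lambda=0$, then $u$ is superharmonic, and
$u\ge c/|x|$ for large $|x|$, contrary to $u\in L^2(\R^3)$. Thus $u$ solves
(\ref{ell}), and minimality gives $L_+\ge0$ on $X_u$. We have just shown that
this is impossible. The proof of Theorem~\ref{t1} is complete.

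\section{Proof of Theorems~\ref{t2}--\ref{t3}}

For $1<p<p'$ and any profile, we have
\begin{equation}\label{mono}
Q_p(\phi)=\frac p{p'}Q_{p'}(\phi)+\Big(1-\frac p{p'}\Big)\int|\nabla\phi|^2 .
\end{equation}
The first step turns an admissible profile into a bound state with a compactly
supported coefficient.

\begin{lem}\label{real}
Let $(W,u)$ be $p'$-admissible and $1<p<p'$. Then there are $\lambda>0$,
$P\in C_c^\infty(\R^N)$ and a smooth positive $\tilde u\in H^1$ such that
$-\Delta\tilde u+\lambda\tilde u=P\tilde u$, and $-\Delta+\lambda-pP$ is
coercive on $X_{\tilde u}$. If $W$ is radial, so are $P$ and $\tilde u$.
\end{lem}

\begin{proof}
Normalize $\|u\|_2=1$, and let $\delta$ be the infimum of $Q_p(\phi)$ over
$\phi\in\mathcal H_W\cap X_u$ with $\|\phi\|_2=1$. We claim that $\delta>0$.
Otherwise, by (\ref{mono}), a minimizing sequence satisfies
$\|\nabla\phi_n\|_2\to0$. Then $\phi_n\to0$ in $L^2_{loc}$, so
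$\liminf Q_p(\phi_n)\ge p\mu>0$, a contradiction.

Fix $0<\lambda_0<\min\{\mu,\frac\delta{p-1}\}$ and put $Y=W+\lambda_0$. Its
positive part $Y^+$ is bounded and has compact support. Let
$Y_n\in C_c^\infty$ be the mollification of $Y\mathbf 1_{\{|x|<n\}}$ at scale
$1/n$ by a nonnegative radial kernel. Then $Y_n\to Y$ a.e., the $Y_n$ are
locally uniformly bounded, and the $Y_n^+$ are uniformly bounded and supported
in a fixed ball. If $\phi_n\rightharpoonup\phi$ in $H^1$ and $s>0$, then
Rellich's theorem and Fatou's lemma give
\begin{equation}\label{lsc}
\int\big(|\nabla\phi|^2-sY\phi^2\big)\le
\liminf\int\big(|\nabla\phi_n|^2-sY_n\phi_n^2\big).
\end{equation}
In particular, $\phi\in\mathcal H_W$ if the right side is finite.

Let $-\lambda_n$ be the bottom of the spectrum of $-\Delta-Y_n$. Testing with
$C_c^\infty$ approximations of $u$ gives $\liminf\lambda_n\ge\lambda_0$. So, for
large $n$, $-\lambda_n$ is an eigenvalue with a smooth positive eigenfunction
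$u_n$, $\|u_n\|_2=1$. The $u_n$ are bounded in $H^1$. If $u_n\rightharpoonup v$
along a subsequence, then (\ref{lsc}) implies
\[
-\lambda_0\le-\lambda_0\|v\|_2^2\le Q_1(v)-\lambda_0\|v\|_2^2
\le\liminf(-\lambda_n)\le-\lambda_0 .
\]
Hence $\|v\|_2=1$ and $Q_1(v)=0$, so that $v=u$. It follows that $u_n\to u$ in
$L^2$ and $\lambda_n\to\lambda_0$.

Suppose that $-\Delta+\lambda_n-pY_n$ fails to be coercive on $X_{u_n}$ for
infinitely many $n$. Along a subsequence, we find $\phi_n\in X_{u_n}$ with
$\|\phi_n\|_{H^1}=1$, $\phi_n\rightharpoonup\phi\in X_u$ and
\[
\limsup\int\big(|\nabla\phi_n|^2+\lambda_n\phi_n^2-pY_n\phi_n^2\big)\le0 .
\]
Here $\phi\neq0$, because otherwise $\int Y_n^+\phi_n^2\to0$. By (\ref{lsc}),
$Q_p(\phi)\le(p-1)\lambda_0\|\phi\|_2^2$, which contradicts the choice of
$\lambda_0$. So $(\lambda,P,\tilde u)=(\lambda_n,Y_n,u_n)$ has the required
properties for large $n$.
\end{proof}

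The second step shows that nothing is lost by restricting (\ref{pN}) to radial
profiles.

\begin{lem}\label{sym}
If there is a $p'$-admissible profile and $1<p<p'$, then there is a radial
$p$-admissible profile.
\end{lem}

\begin{proof}
Apply Lemma~\ref{real} and set $W=P-\lambda$, $u=\tilde u$. This is a smooth
profile with $W=-\lambda$ outside a ball. It is $p$-admissible, since $Q_p$ is
the form of $(-\Delta+\lambda-pP)+(p-1)\lambda$.

Let $\mathcal G$ be the set of bounded Lipschitz functions $g$ on $[0,\infty)$
with $g(0)=0$. For $y\in\R^N$, write $r=|x-y|$ and $\omega=(x-y)/r$. By
(\ref{gs2}),
\[
I_y(g):=\sum_{j=1}^NQ_p\big(ug(r)\omega_j\big)
=\int u^2\Big[g'(r)^2+\frac{N-1}{r^2}g(r)^2-(p-1)Wg(r)^2\Big]dx .
\]
For fixed $g\in\mathcal G$, this is continuous in $y$.

\medskip
\noindent\emph{Step 1: there is $y$ such that $I_y\ge0$ on $\mathcal G$.}
Suppose not, and let $g_0(r)=\min\{r,1\}$. As $|y|\to\infty$,
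\[
I_y(g_0)\to-(p-1)\int|\nabla u|^2,\qquad
\frac y{|y|}\cdot\int u^2g_0(r)\,\omega\,dx\to-\int u^2 .
\]
Choose $R$ so that both quantities are negative for $|y|\ge R$, and let
$O_0=\{|y|>R\}$. Cover $\{|y|\le R\}$ by open sets
$O_1,\dots,O_k\subset\{|y|<R+1\}$ such that $I_y(g_j)<0$ on $O_j$ for some
$g_j\in\mathcal G$. Let $\{\chi_j\}_{j=0}^k$ be a subordinate partition of
unity, and set
\[
g^y=\Big(\sum_j\chi_j(y)g_j^2\Big)^{1/2}\in\mathcal G,\qquad
F(y)=\int u^2g^y(r)\,\omega\,dx .
\]
Since $|(g^y)'|^2\le\sum_j\chi_j(y)|g_j'|^2$, we have
$I_y(g^y)\le\sum_j\chi_j(y)I_y(g_j)<0$ for every $y$. The field $F$ is
continuous, and $F(y)\cdot y<0$ for $|y|=R+1$. By Brouwer's theorem, $F(y)=0$
for some $y$. At this point all the functions $ug^y(r)\omega_j$ lie in $X_u$, so
$I_y(g^y)\ge0$. This is a contradiction.

\medskip
\noindent\emph{Step 2: averaging.} Translate so that the point of Step~1 is
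$y=0$. Let a bar denote the average over the orthogonal group $O(N)$, and set
$v=(\overline{u^2})^{1/2}$ and $W_v=-\Delta v/v$. These functions are smooth and
radial. By the Cauchy-Schwarz inequality,
$|\nabla v|^2\le\overline{|\nabla u|^2}$. Hence
\begin{equation}\label{avg}
W_vv^2=|\nabla v|^2-\tfrac12\Delta(v^2)
\le\overline{|\nabla u|^2-\tfrac12\Delta(u^2)}=\overline{Wu^2}.
\end{equation}
It follows that $W_v\le-\lambda$ outside a ball. Also $W_vv^2\in L^1$, because
$\Delta(u^2)\in L^1$. Thus $(W_v,v)$ is a radial profile.

By density, it suffices to check (\ref{adm}) for $\phi=vf$ with
$f\in C_c^\infty$ and $\int v^2f=0$. Expand $f$ in spherical harmonics (in even
and odd parts if $N=1$). The form (\ref{gs2}) for $(W_v,v)$ is diagonal in this
expansion. The radial part $f_0$ satisfies $\int u^2f_0=\int v^2f_0=0$. By
(\ref{avg}), its contribution is at least $Q_p(uf_0)\ge0$, where $Q_p$ is the
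form of $(W,u)$. Every other harmonic has a coefficient $g\in\mathcal G$ and an
angular eigenvalue at least $N-1$. By (\ref{avg}), its contribution is at least
a positive multiple of $I_0(g)$, which is nonnegative. Therefore $(W_v,v)$ is
$p$-admissible.
\end{proof}

The third step allows us to pass from a single cell to a lattice.

\begin{lem}\label{pers}
Let $V\equiv0$. Suppose that $u$ solves (\ref{ell}) and $L_+$ is coercive on
$X_u$. If $m_n\to m$ weakly-$*$ in $L^\infty$, then for large $n$ the equation
(\ref{ell}) with coefficient $m_n$ has a solution $(u_n,\lambda_n)$ with the
same coercivity property.
\end{lem}

\begin{proof}
Define $\mathcal F_n:H^1\times\R\to H^{-1}\times\R$ by
\[
\mathcal F_n(v,\ell)=\Big(-\Delta v+\ell v-m_n|v|^{p-1}v,\ \
\tfrac12\big(\|v\|_2^2-\|u\|_2^2\big)\Big),
\]
and define $\mathcal F$ in the same way with $m$. The derivative of $\mathcal F$
at $(u,\lambda)$ is $(\phi,\kappa)\mapsto(L_+\phi+\kappa u,(u,\phi))$. It is
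invertible because $L_+$ is coercive on $X_u$.

As $\phi$ and $\chi$ range over the unit ball of $H^1$, the functions $u^p\phi$
and $u^{p-1}\phi\chi$ form precompact subsets of $L^1$. Hence
$\mathcal F_n(u,\lambda)\to0$, and
$D\mathcal F_n(u,\lambda)\to D\mathcal F(u,\lambda)$ in operator norm. Since
$(m_n)$ is bounded, the maps $D\mathcal F_n$ are equicontinuous at
$(u,\lambda)$. The contraction mapping principle gives zeros
$(u_n,\lambda_n)\to(u,\lambda)$ of $\mathcal F_n$.

The corresponding operators $L_\pm^n$ converge to $L_\pm$ in norm from $H^1$ to
$H^{-1}$. So both are coercive on $X_{u_n}$ for large $n$. Since $L_-^nu_n=0$,
the function $u_n$ is a ground state of $L_-^n$ and has a strict sign. This sign
is positive because $u_n\to u$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t3}(i).} Let $u$ solve (\ref{ell}), and
suppose that $L_+\ge0$ on $X_u$. With $W=P-V-\lambda$, the pair $(W,u)$ is a
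profile. For $\phi\in X_u$,
\[
Q_p(\phi)=(L_+\phi,\phi)+(p-1)\int(V+\lambda)\phi^2\ge(p-1)\lambda\|\phi\|_2^2 .
\]
Since $W$ is bounded, the profile is $p'$-admissible for some $p'>p$. Applying
Lemma~\ref{sym} with an exponent between $p$ and $p'$, we get $p_N>p$.
Consequently, if $p\ge p_N$, then $L_+$ has a negative direction in $X_u$, and
Lemma~\ref{crit}(ii) applies.

\medskip
\noindent{\bf Proof of Theorem~\ref{t3}(ii).} If $p<p_N$, there is a radial
$p'$-admissible profile with $p'>p$. Take $\lambda$, $P$ and $\tilde u$ from
Lemma~\ref{real}, and set $m=P\tilde u^{1-p}$. This is a radial function in
$C_c^\infty$, the function $\tilde u$ solves (\ref{ell}) with $V\equiv0$, and
$L_+$ is coercive on $X_{\tilde u}$.

The functions $m_L=\sum_{k\in\mathbb Z^N}m(\cdot-Lk)$ converge weakly-$*$ to $m$
as $L\to\infty$. By Lemma~\ref{pers}, we can fix $L$ such that $m_L$ has a
positive bound state with the same coercivity. Now $m_L$ is a uniform limit of
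$L$-periodic trigonometric polynomials. It is also a weak-$*$ limit of
$L$-periodic functions with values $\pm\|m_L\|_\infty$. We apply
Lemma~\ref{pers} again to each of these approximations. A dilation of $x$ makes
the period $2\pi$, and multiplying the solution by a constant normalizes the
size of the coefficient. In all cases, stability follows from
Lemma~\ref{crit}(i).

\medskip
\noindent{\bf Proof of Theorem~\ref{t3}(iii).} The upper bounds follow from
Lemmas~\ref{cN} and~\ref{nec}. The bound $p_3\ge\frac{65}{21}$ is proved in
Appendix~B.

For the general lower bound, take $u=e^{-|x|^2/2}$, $W=N-|x|^2$ and
$p=\gamma^2$, where $\gamma=1+\frac2N$. Then $Q_p$ is the form of the harmonic
oscillator $-\Delta+\gamma^2|x|^2-N\gamma^2$. Its eigenvalues are
$2\gamma(j-1)$, $j=0,1,2,\dots$, and only even $j$ occur for radial functions.
The ground state $e_0$ is radial, so $Q_p\ge0$ on the orthogonal complement of
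the radial functions. With $\|e_0\|_2=1$, we have
\[
\frac{(u,e_0)^2}{\|u\|_2^2}=\Big(\frac{2\sqrt\gamma}{1+\gamma}\Big)^N
=\Big(1-\frac1{(N+1)^2}\Big)^{N/2}\ge\frac12 .
\]
So, if $\phi\in X_u$ is radial and $\|\phi\|_2=1$, then $(\phi,e_0)^2\le\frac12$
and
\[
Q_p(\phi)\ge-2\gamma(\phi,e_0)^2+2\gamma\big[1-(\phi,e_0)^2\big]\ge0 .
\]
Hence this profile is $\gamma^2$-admissible. This completes the proof of
Theorem~\ref{t3}.

\medskip
\noindent{\bf Proof of Theorem~\ref{t2}.} Since $3<\frac{65}{21}\le p_3$, the
lattices are provided by Theorem~\ref{t3}(ii). They are negative somewhere by
Theorem~\ref{t1}. They are positive somewhere because
$\int mu^4=\int(|\nabla u|^2+\lambda u^2)>0$.

\section{Appendix A}

Here we prove Lemma~\ref{crit}. Put $X=X_u$, $M=\|u\|_2^2$ and
$S=E+\frac\lambda2\|\cdot\|_2^2$. The functional $S$ is $C^2$ on $H^1$, and
$S'(u)=0$. Every $\psi$ near the orbit of $u$ can be written as
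\[
\psi=e^{i\theta}(\alpha u+a+ib),\qquad\alpha>0,\quad a,b\in X .
\]
Set $z=\|a\|_{H^1}+\|b\|_{H^1}$.

\begin{proof}[Proof of (i)]
By Taylor's formula and the coercivity of $L_\pm$ on $X$, for a large constant
$\Lambda$ we have
\[
S(\psi)-S(u)+\Lambda\big(\|\psi\|_2^2-M\big)^2\ge c\big(z^2+|\alpha-1|^2\big)
\]
near the orbit. The left side is conserved, so the bound state is stable.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $A,B:X\to X^*$ be the operators defined by the forms of $L_-$ and $L_+$. The
operator $A$ is invertible, and $\|a\|_*^2=(A^{-1}a,a)$ is equivalent to
$\|a\|_{H^{-1}}^2$ on $X$. The form of $B$ is a coercive form plus a compact
one, and $(Ba,a)\ge c\|a\|_{H^1}^2-C\|a\|_*^2$.

We minimize $(Ba,a)/\|a\|_*^2$ successively, each time on the $*$-orthogonal
complement of the previous minimizers. The infimum is attained whenever it is
nonpositive, and this happens only finitely many times. We obtain
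$e_1,\dots,e_k\in X$ and $g_j=A^{-1}e_j$ such that
\[
(e_i,g_j)=\delta_{ij},\qquad Be_j=-\kappa_j^2g_j,\qquad\kappa_j\ge0,\qquad
\kappa_1>0 .
\]
Moreover, $B$ is coercive on $X_0=\{a\in X:(a,g_j)=0\hbox{ for all }j\}$. For a
suitable constant $c$, the pair $e^{\kappa_1t}(e_1,\kappa_1g_1+cu)$ solves the
linearized equation. This proves linear instability.

Now consider a solution of mass $M$ which stays close to the orbit. Then
$\alpha=1+O(z^2)$, and $v=e^{-i\theta}\psi$ satisfies
\[
iv_t=(\theta'-\lambda)v+L_+a+iL_-b+o(z)\quad\hbox{in }H^{-1}.
\]
Pairing the real part with $u$ gives $\theta'-\lambda=O(z)$. Hence
$a_t=Ab+o(z)$ and $b_t=-Ba+o(z)$ in $X^*$. For $x_j=(a,g_j)$ and $y_j=(b,e_j)$,
this means
\begin{equation}\label{ode}
x_j'=y_j+o(z),\qquad y_j'=\kappa_j^2x_j+o(z).
\end{equation}
Writing $a=\sum x_je_j+a_0$ with $a_0\in X_0$, we also have
\begin{equation}\label{en}
2\big[E(\psi)-E(u)\big]=-\sum\kappa_j^2x_j^2+(Ba_0,a_0)+(Ab,b)+o(z^2).
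\end{equation}
Let $\xi^\pm=(\kappa_jx_j\pm y_j)_{\kappa_j>0}$ and $\zeta=(x_j)_{\kappa_j=0}$,
and let $\kappa$ be the least positive $\kappa_j$. If $E(\psi)\le E(u)$, then
(\ref{en}) gives
\[
\|a_0\|_{H^1}+\|b\|_{H^1}\le C\big(|\xi^+|+|\xi^-|\big)+o(z),\qquad
z\le C\big(|\xi^+|+|\xi^-|+|\zeta|\big).
\]
Together with (\ref{ode}), this yields
\begin{gather*}
|\xi^+|'\ge\kappa|\xi^+|-o(z),\qquad |\xi^-|'\le-\kappa|\xi^-|+o(z),\\
|\zeta'|\le C_1\big(|\xi^+|+|\xi^-|\big)+o(z).
\end{gather*}

Consider the cone $|\xi^-|\le|\xi^+|$, $|\zeta|\le8C_1\kappa^{-1}|\xi^+|$. In
this cone $z\le C|\xi^+|$. So there is $z_0>0$ such that, in the cone and for
$z\le z_0$,
\[
|\xi^+|'\ge\frac\kappa2|\xi^+|,\qquad|\zeta'|\le3C_1|\xi^+|,
\]
and $|\xi^-|'\le0$ whenever $|\xi^-|=|\xi^+|$. Hence the cone is forward
invariant as long as $z\le z_0$.

Finally, take initial data of mass $M$ with $a=\epsilon e_1$ and
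$b=\frac12\epsilon\kappa_1g_1$. They lie in the cone, tend to $u$ as
$\epsilon\to0$, and have $E(\psi)<E(u)$ for small $\epsilon$ by (\ref{en}).
Since $|\xi^+|$ grows exponentially and $|\xi^+|\le Cz$, the solution cannot
satisfy $z\le z_0$ for all time. Thus the bound state is orbitally unstable.
\end{proof}

\section{Appendix B}

Here we prove that $p_3\ge p_0:=\frac{65}{21}$. In $\R^3$ one has
\begin{align}
-\Delta q^k&=4k(k+1)q^{k+2}-2k(2k-1)q^{k+1},\label{b1}\\
-\Delta(x_1q^k)&=x_1\big[4k(k+1)q^{k+2}-2k(2k-3)q^{k+1}\big].\label{b2}
\end{align}
Take $u=q^{7/2}$. By (\ref{b1}), $-\Delta u=Wu$ with $W=63q^2-42q$. Set
\[
T=-\Delta-p_0W=-\Delta-195q^2+130q .
\]
By Hardy's inequality, the form of $T$ is bounded on $\dot H^1(\R^3)$. Since
$u\in L^{6/5}$, the functional $\phi\mapsto(\phi,u)$ is bounded there as well.

\medskip
\noindent\emph{Step 1: $T$ has at most one negative direction.} By (\ref{b2}),
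$T(x_1q^{13/2})=0$. So the equation for angular momentum one has the positive
solution $rq^{13/2}$, and $T\ge0$ on all non-radial harmonics.

Let $k>0$ solve $2k(2k-1)=130$. Then $k>\frac{11}2$. Put
$q_*=\frac{4k+1}{4k+4}\in(0,1)$ and $w=q^k(q-q_*)$. By (\ref{b1}),
\[
Tw=\big[4(k+1)(k+2)-195\big]q^2w,
\]
and the bracket is positive because $k+1>\frac{13}2$. Thus $|w|$ is a positive
supersolution on each side of the sphere $\{q=q_*\}$. It follows that $T\ge0$ on
radial functions vanishing on that sphere. Hence $T\ge0$ on a subspace of
codimension one in $\dot H^1$.

\medskip
\noindent\emph{Step 2: $T\ge0$ on $\{\phi\in\dot H^1:(\phi,u)=0\}$.} By
(\ref{b1}), $Tq^k=a_kq^{k+2}+b_kq^{k+1}$ with
\[
\begin{array}{c|ccccc}
k&5/2&7/2&9/2&11/2&13/2\\ \hline
a_k&-160&-132&-96&-52&0\\
b_k&110&88&58&20&-26
\end{array}
\]
Therefore the function
\[
\phi_*=q^{5/2}\big(319+580q+1320q^2+6336q^3-12672q^4\big)
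\]
satisfies $T\phi_*=35090\,u$. Using
$\int q^{j+1}=\big(1-\frac3{2j}\big)\int q^j$, we compute
\[
\frac{(\phi_*,u)}{\int q^6}=319+580\cdot\frac34+1320\cdot\frac{33}{56}
+6336\cdot\frac{429}{896}-12672\cdot\frac{715}{1792}=-\frac{3434}7 .
\]
So $(T\phi_*,\phi_*)<0$. If $(\phi,u)=0$, then $(T\phi_*,\phi)=0$. If also
$(T\phi,\phi)<0$, then $T$ is negative definite on the plane spanned by $\phi$
and $\phi_*$, contrary to Step~1.

\medskip
\noindent\emph{Step 3: modifying the tail.} The pair $(W,u)$ is not yet a
profile, since $W\to0$ at infinity. Let
$u_\epsilon=u\,e^{-\epsilon\sqrt{1+|x|^2}}$. Then
$-\Delta u_\epsilon=W_\epsilon u_\epsilon$, where
\[
W_\epsilon=W+\epsilon\sqrt q\,(15q-12)-\epsilon^2(1-q)\le W+5\epsilon q^2 .
\]
Since $W_\epsilon\to-\epsilon^2$ at infinity, $(W_\epsilon,u_\epsilon)$ is a
radial profile. Let $\phi\in X_{u_\epsilon}$. By the Sobolev inequality,
\[
|(\phi,u)|=|(\phi,u-u_\epsilon)|\le C\|u-u_\epsilon\|_{6/5}\|\nabla\phi\|_2
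=o(1)\|\nabla\phi\|_2\qquad\hbox{as }\epsilon\to0 .
\]
Applying Step~2 to $\phi-\frac{(\phi,u)}{\|u\|_2^2}u$, we get
$(T\phi,\phi)\ge-o(1)\|\nabla\phi\|_2^2$. Hence, for each fixed $p\in(1,p_0)$,
\begin{align*}
\int\big(|\nabla\phi|^2-pW_\epsilon\phi^2\big)
&\ge\Big(1-\frac p{p_0}\Big)\|\nabla\phi\|_2^2+\frac p{p_0}(T\phi,\phi)
-5p\epsilon\int q^2\phi^2\\
&\ge\Big(1-\frac p{p_0}-o(1)\Big)\|\nabla\phi\|_2^2 ,
\end{align*}
uniformly in $\phi$. Thus $(W_\epsilon,u_\epsilon)$ is $p$-admissible for small
$\epsilon$. This proves $p_3\ge\frac{65}{21}$.

\end{document}
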